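\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\def\Pr{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{The cost of completing a triangle-free graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every triangle-free graph can be extended to a triangle-free graph of diameter two. In the 1990s, Erd\H{o}s, Gy\'arf\'as and Ruszink\'o began the study of the number of new edges that this requires, and Erd\H{o}s and Gy\'arf\'as asked whether $o(n^2)$ suffice for an $n$-vertex graph of maximum degree $d \le n^{1/2-\eps}$. Alon showed that they do, with a bound of $3n^{2-\eps}$ for $\eps < 1/6$.

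In this paper we determine the order of magnitude. We prove that in the worst case the number of edges needed is
$$\Theta\bigg( \frac{nd \log n}{\log d} \bigg)$$
whenever $(\log n)^{10} \le d \le n^{1/2-\eps}$. We also locate the degree at which completion becomes expensive: if $d \sim c\sqrt{n}$, then the answer is $n^{3/2+o(1)}$ for $c < 1/\sqrt{2}$, and $(1/4+o(1))n^2$ for $c > 1/\sqrt{2}$.
\end{abstract}

\maketitle

\section{Introduction}

Maximal triangle-free graphs have been a basic object of extremal graph theory since Mantel found the densest of them in 1907. They are exactly the triangle-free graphs of diameter at most two, and they occur at very different densities. A star has $n-1$ edges, a balanced complete bipartite graph has about $n^2/4$, and in between there are examples of maximum degree $O(\sqrt{n})$, see~\cite{FS}. Every triangle-free graph is contained in a maximal one on the same vertex set, and it is natural to ask how sparse the latter can be made.

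Given a triangle-free graph $G$, let $h(G)$ be the least number of edges whose addition turns $G$ into a maximal triangle-free graph, and set
$$h(n,d) \,=\, \max\big\{ h(G) \,:\, G \text{ is triangle-free, } v(G) = n \text{ and } \Delta(G) \le d \big\}.$$
Note that $h(n,d)$ is non-decreasing in $d$, and is at most $n^2/4$ by Mantel's theorem.

\subsection{The problem of Erd\H{o}s and Gy\'arf\'as}

The parameter $h(G)$ was studied by Erd\H{o}s, Gy\'arf\'as and Ruszink\'o~\cite{EGR}. They related it to clique covers of the complement of $G$, and proved that $h(G) = \Theta(n \log n)$ for connected graphs of fixed maximum degree. For growing degrees, Erd\H{o}s and Gy\'arf\'as (see~\cite{E97}) asked whether $h(n,n^{1/2-\eps}) = o(n^2)$ for every $\eps > 0$. Simonovits showed that $h(n,C\sqrt{n})$ is quadratic if $C$ is large, and in fact (see~\cite{Alon}) degree $(1+o(1))\sqrt{n/2}$ is enough for this, as shown by the incidence graph of a projective plane.

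The question was answered by Alon~\cite{Alon}, who used a variant of the triangle-free process to prove that
\begin{equation}\label{eq:Alon}
h\big( n,n^{1/2-\eps} \big) \,\le\, 3n^{2-\eps}
\end{equation}
for each $0 < \eps < 1/6$ and all large $n$. His argument gives a bound of order $dn^{3/2}$ for degrees up to a small multiple of $\sqrt{n}$. To our knowledge this is the best previous bound in that range. It leaves two problems open: to find the order of growth of $h(n,d)$, and to find the degree at which it becomes quadratic.

\subsection{The order of magnitude and the threshold}

Our first theorem solves the first problem for every $d$ between a power of $\log n$ and $n^{1/2-\eps}$.

\begin{thm}\label{thm:order}
Fix $\eps > 0$. If $(\log n)^{10} \le d \le n^{1/2-\eps}$, then
$$h(n,d) \,=\, \Theta\bigg( \frac{nd \log n}{\log d} \bigg),$$
where the implicit constants depend only on $\eps$.
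\end{thm}

In particular, the left-hand side of~\eqref{eq:Alon} has order $n^{3/2-\eps}$ for each $0 < \eps < 1/2$, which is smaller than the right-hand side by a factor of order $\sqrt{n}$. Our second theorem shows that projective planes mark the exact threshold, and that the exponent jumps there.

\begin{thm}\label{thm:jump}
Fix $c > 0$, and let $d = \lfloor c\sqrt{n} \rfloor$. Then, as $n \to \infty$,
$$h(n,d) \,=\, \begin{cases} \; n^{3/2+o(1)} & \text{if } c < 1/\sqrt{2}, \\[0.5ex] \; \big( 1/4 + o(1) \big) n^2 & \text{if } c > 1/\sqrt{2}. \end{cases}$$
\end{thm}

We stress that the second case is essentially the known example mentioned above; the new part is the first. Our bounds also give the exponent everywhere below the threshold.

\begin{cor}\label{cor:all}
Fix $c < 1/\sqrt{2}$. Then $h(n,d) = n^{1+o(1)} d$, uniformly for $1 \le d \le c\sqrt{n}$.
\end{cor}

We do not obtain $h(n,d)$ up to a constant factor when $d < (\log n)^{10}$ or $d = n^{1/2-o(1)}$, and we do not treat the case $c = 1/\sqrt{2}$. We expect that the error term in the first case of Theorem~\ref{thm:jump} can be removed.

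\begin{conj}
If $0 < c < 1/\sqrt{2}$ is fixed, then $h(n,c\sqrt{n}) = \Theta(n^{3/2})$.
\end{conj}

For the upper bounds we shall add a random graph to $G$, creating no triangle, so that very few pairs are left without a common neighbour. Taking random edges and deleting the conflicts would be too wasteful, and in each proof the key step is to gain a logarithmic factor over this method. Moreover, the gain is needed for \emph{pairs} of edges, in a graph $G$ about whose codegrees we know nothing. The only results that we use without proof are Chernoff's inequality, Mantel's theorem, the prime number theorem, and a construction of F\"uredi and Seress~\cite{FS}.

Section~\ref{sec:overview} states the three bounds that we need and describes their proofs. The upper bound in Theorem~\ref{thm:order} occupies Sections~\ref{sec:cover} and~\ref{sec:helpers}, and that in Theorem~\ref{thm:jump} is proved in Section~\ref{sec:mart}. In Section~\ref{sec:lower} we prove the lower bounds and deduce the theorems.

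\section{An overview of the proof}\label{sec:overview}

Throughout, logarithms are natural, $n$ is sufficiently large, and
$$L = \log n \qquad \text{and} \qquad \ell = \log d.$$
We write $N(v)$ for the neighbourhood of $v$ in $G$, set $N[v] = N(v) \cup \{v\}$, and use a subscript for other graphs. We use Chernoff's inequality in the following form (see~\cite[Chapter~2]{JLR}): if $\xi$ is binomial or hypergeometric with mean $\mu$, then $\Pr(|\xi - \mu| \ge \delta\mu) \le 2e^{-\delta^2\mu/3}$ for $0 < \delta \le 1$, and $\Pr(\xi \ge t) \le 2^{-t}$ for $t \ge 6\mu$.

Both upper bounds start from the following remark.

\begin{obs}\label{obs:count}
Let $H$ be a graph on $V(G)$ such that $G \cup H$ is triangle-free. Then $h(G)$ is at most the number of non-edges of $G$ whose ends have no common neighbour in $H$.
\end{obs}

\begin{proof}
Extend $G \cup H$ to a maximal triangle-free graph. The ends of each of its edges have no common neighbour in $H$.
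\end{proof}

Our first bound holds in a slightly wider range than that of Theorem~\ref{thm:order}.

\begin{prop}\label{prop:upper}
If $L^{10} \le d \le \sqrt{n}/L^4$, then $h(n,d) = O\big( ndL/\ell \big)$.
\end{prop}

As in~\cite{EGR}, the plan is to cover the non-edges of $G$ by independent sets, and to join each set to a `helper' vertex. Random independent sets of density $1/d$, as used by Alon~\cite{A86}, would cost $ndL$ edges. In Section~\ref{sec:cover} we save a factor of $\ell$, using sets of density about $\ell/d$. There are then more than $d^2/L$ helpers, so we cannot afford to ignore the pairs that contain one. In Section~\ref{sec:helpers} we handle these pairs with two further classes of helpers.

Close to $\sqrt{n}$ we need a different argument.

\begin{prop}\label{prop:threshold}
Fix $0 < \eps < 1/2$. If $d \le (1/\sqrt{2} - \eps)\sqrt{n}$, then
$$h(n,d) \,\le\, n^{3/2} \exp\big( O\big( \sqrt{L/\eps} \big) \big).$$
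\end{prop}

The constant $1/\sqrt{2}$ enters only through the fact that a ball of radius two has at most $d^2+1$ vertices, so two such balls miss at least $\eps n$ vertices. We shall select the edges of $H$ from a random blow-up of a triangle-free graph of diameter two, using a randomised greedy process which we control with a product of martingales.

Finally, we have the following lower bound.

\begin{prop}\label{prop:lower}
If $1 \le d \le \sqrt{n}/L$, then
$$h(n,d) \,\ge\, \frac{nd}{600} \cdot \frac{\log\big( n/(d^2L) \big)}{\log(dL)}.$$
\end{prop}

Here we shall show that a cheap completion yields a short description of a sparse graph containing a constant proportion of the edges of $G$. For random $G$ there is no such description.

\section{Covering pairs by independent sets}\label{sec:cover}

In this section $d$ is sufficiently large, and $G$ is a triangle-free graph with $\Delta(G) \le d$. Our aim is to prove the following proposition.

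\begin{prop}\label{prop:cover}
There is an absolute constant $K \ge 1$ with the following property. Suppose that $d \le n$ and $v(G) \le n$, and set
\begin{equation}\label{eq:pm}
p = \frac{\ell}{Kd} \qquad \text{and} \qquad m = \bigg\lceil \frac{10L}{p^2} \bigg\rceil.
\end{equation}
Then there is a random independent set $J$ of $G$ such that, for every vertex $x$,
$$\Pr(x \in J) = p \qquad \text{and} \qquad \sum_{y \notin N[x]} \exp\Big( - \frac{m}{2} \cdot \Pr(x,y \in J) \Big) \,\le\, d.$$
\end{prop}

The difficulty is that an independent set containing $x$ may tend to contain many neighbours of $y$. We therefore build our sets in two layers, and penalise this behaviour in the first.

\subsection{The first layer}

Given a symmetric function $\kappa$ on $V(G)^2$, write $\kappa(v,J) = \sum_{a \in J} \kappa(v,a)$, and write $\kappa(J)$ for the sum of $\kappa$ over the unordered pairs in $J$.

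\begin{lemma}\label{lem:first}
Let $\kappa \colon V(G)^2 \to [0,\eta]$ be symmetric and zero on the diagonal, with $\kappa(v,V(G)) \le 2d$ for every $v$. If $s > 0$ and $s + \eta s^2 \le \ell/512$, then there is a random independent set $J$ such that, for every vertex $v$,
$$\Pr(v \in J) = \frac{s}{d} \qquad \text{and} \qquad \Pr\big( v \in J \text{ and } \kappa(v,J) > 3\ell \big) \le d^{-3}.$$
\end{lemma}

The case $\kappa = 0$ is the fractional form of Johansson's theorem~\cite{Joh}. The proof adapts the local argument of Shearer~\cite{Sh95} and Alon~\cite{A96} (see also~\cite{DJPR}). The device of choosing activities so as to prescribe the marginals was used for matchings by Kahn~\cite{Kahn}.

\begin{proof}
For $\theta \in [0,\infty)^{V(G)}$, give each independent set $J$ the weight $\exp\big( - \sum_{v \in J} \theta_v - \kappa(J) \big)$, and let $\Xi(\theta) \ge 1$ be the total weight. The function
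$$\log \Xi(\theta) + \frac{s}{d} \sum_v \theta_v$$
tends to infinity with $\theta$, and so attains its minimum. Fix a minimiser, and choose $J$ with probability proportional to its weight. The partial derivative with respect to $\theta_v$ is $s/d - \Pr(v \in J)$. Hence $\Pr(v \in J) \le s/d$ for every $v$, with equality unless $\theta_v = 0$. Removing $v$ from a set $J \ni v$ multiplies its weight by at least $e^{\kappa(v,J)}$, which gives the second assertion of the lemma. It remains to rule out $\theta_v = 0$.

Suppose that $\theta_v = 0$, and set $S = J \cap N(v)$ and $J_0 = J \setminus N[v]$. By Markov's inequality, with probability at least $1/2$ we have
$$\Ex\big[ |S| \mid J_0 \big] \le 4s \qquad \text{and} \qquad \kappa(v,J_0) \le 8s.$$
Condition on such a $J_0$. For $a \in N(v)$, let $\lambda_a = e^{-\theta_a - \kappa(a,J_0)} \le 1$ if $a$ has no neighbour in $J_0$, and $\lambda_a = 0$ otherwise, and set $\Lambda = \sum_a \lambda_a$. Since $N(v)$ is independent, $J \cap N[v]$ is either $\{v\}$, with weight $e^{-\kappa(v,J_0)}$, or a set $S \subseteq N(v)$, with weight $w(S) = e^{-\kappa(S)} \prod_{a \in S} \lambda_a$. Let $\Xi_0$ be the sum of these weights.

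Assume that $\Pr(v \in J \mid J_0) < 1/4$. Then the event $\{ v \notin J, \, |S| \le 16s \}$ has conditional probability at least $1/2$, and so
$$4s \,\ge\, \Ex\big[ |S| \mid J_0 \big] \,=\, \frac{1}{\Xi_0} \sum_S w(S) \sum_{a \in N(v) \setminus S} \lambda_a e^{-\kappa(a,S)} \,\ge\, \frac{(\Lambda - 16s) e^{-16\eta s}}{2}.$$
Thus $\Lambda \le 24s e^{16\eta s}$, and therefore
$$\Xi_0 \,\le\, 2 \sum_{|S| \le 16s} w(S) \,\le\, 2\sum_{j \le 16s} \frac{\Lambda^j}{j!} \,\le\, 2\exp\big( 24s + 256\eta s^2 \big).$$
It follows that $\Pr(v \in J \mid J_0) \ge e^{-8s}/\Xi_0 \ge \frac{1}{4} e^{-256(s+\eta s^2)}$, and this last bound also holds if the assumption fails. We conclude that $\Pr(v \in J) \ge d^{-1/2}/8 > s/d$, a contradiction.
\end{proof}

\subsection{The second layer}

Given an independent set $J$, call a vertex $y$ \emph{light} if $|N(y) \cap J| \le 12\ell$.

\begin{lemma}\label{lem:second}
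Let $J$ be a fixed independent set, and let $0 < s \le \ell/1024$. There is a random independent set $I$ such that $\Pr(v \in I) \le s/d$ for every $v \notin J$, and
$$\Pr(x,y \in I) \,\ge\, \frac{s}{200d}$$
for every $x \in J$ and every light vertex $y \notin N[x]$.
\end{lemma}

\begin{proof}
Let $A$ contain each vertex of $J$ independently with probability $1/32$. A light vertex $y$ has no neighbour in $A$ with probability at least $(31/32)^{12\ell} \ge d^{-1/2}$. \emph{Mark} $y$ if this occurs and an independent coin succeeds, where the coin is biased so that $y$ is marked with probability exactly $d^{-1/2}$. Let $V'$ be the set of marked vertices with at most $4\sqrt{d}$ marked neighbours. Apply Lemma~\ref{lem:first} to $G[V']$, with $\kappa = 0$ and with $4\sqrt{d}$ in place of $d$. This gives an independent set $B$ containing each vertex of $V'$ with probability $s/(4\sqrt{d})$. The set $I = A \cup B$ is independent, and $\Pr(v \in B) \le s/(4d)$ for every $v$.

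Now let $x$ and $y$ be as in the statement. Since $x \notin N(y)$, the events that $x \in A$ and that $y$ is marked are independent; condition on both. If $y' \in N(y)$, then $N(y') \cap N(y) = \emptyset$, and so $y'$ is marked with conditional probability at most $d^{-1/2}$. By Markov's inequality, $y \in V'$ with conditional probability at least $3/4$. Hence
\[ \Pr(x \in A, \, y \in B) \,\ge\, \frac{1}{32} \cdot \frac{1}{\sqrt{d}} \cdot \frac{3}{4} \cdot \frac{s}{4\sqrt{d}} \,\ge\, \frac{s}{200d}. \qedhere \]
\end{proof}

\subsection{The proof of Proposition~\ref{prop:cover}}

In the next lemma, $\mu(x,y)$ should be thought of as the probability that the pair $xy$ has not yet been covered.

\begin{lemma}\label{lem:halve}
Let $u \ge d$, and let $\mu \colon V(G)^2 \to [0,1]$ be symmetric, with $\mu(x,y) = 0$ for $y \in N[x]$, and $\sum_y \mu(x,y) \le u$ for every $x$. Set $s = 2^{-10} \min\big\{ \ell, \sqrt{\ell u/d} \big\}$. There is a random independent set $I$ such that, for every $x$, we have $\Pr(x \in I) \le 2s/d$ and
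$$\sum_y \mu(x,y) \exp\bigg( - \frac{400d^2}{s^2} \cdot \Pr(x,y \in I) \bigg) \,\le\, \frac{u}{2}.$$
\end{lemma}

\begin{proof}
Define
$$\kappa(x,a) \,=\, \frac{1}{u} \bigg( \sum_{y \in N(a)} \mu(x,y) + \sum_{y \in N(x)} \mu(a,y) \bigg).$$
This function is symmetric and zero on the diagonal. Its row sums are at most $2d$, and its values are at most $\eta = 2d/u$. Since $s + \eta s^2 \le \ell/512$, we may choose $J$ by Lemma~\ref{lem:first}, and then $I$ by Lemma~\ref{lem:second}. Clearly $\Pr(x \in I) \le 2s/d$.

Fix $x$, and let $\gamma_y$ be the probability that $y$ is light, given that $x \in J$. We always have
$$\sum_y \mu(x,y) \, |N(y) \cap J| \,\le\, u \cdot \kappa(x,J).$$
So if $\kappa(x,J) \le 3\ell$, then the vertices $y$ that are not light have total weight $\mu(x,y)$ at most $u/4$. Since $s \ge 1$, it follows that
$$\sum_y \mu(x,y)(1 - \gamma_y) \,\le\, \frac{u}{4} + u \cdot \frac{d^{-3}}{s/d} \,\le\, \frac{u}{3}.$$
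Moreover, $\Pr(x,y \in I) \ge \gamma_y s^2/(200d^2)$ for each $y \notin N[x]$. By convexity $e^{-2\gamma_y} \le e^{-2} + (1 - \gamma_y)$, so the sum in the statement is at most $(e^{-2} + 1/3)u \le u/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Let $\mu_0(x,y)$ be the indicator that $y \notin N[x]$, and set $u_j = 2^{-j}n$. For $j = 0,1,\ldots$, as long as $u_j \ge d$, apply Lemma~\ref{lem:halve} to $\mu_j$ and $u_j$ to obtain $s_j$ and $I_j$, and set
$$m_j = \frac{400d^2}{s_j^2} \qquad \text{and} \qquad \mu_{j+1}(x,y) = \mu_j(x,y) \exp\big( - m_j \Pr(x,y \in I_j) \big).$$
There are $O(L)$ steps, and the last function has row sums at most $d$. Let $\nu$ be the measure on independent sets obtained by adding the laws of the $I_j$, with weights $2m_j$. Since the numbers $d/u_j \le 1$ form a geometric progression, the total mass of $\nu$ is
$$O(d^2) \sum_j \bigg( \frac{1}{\ell^2} + \frac{d}{\ell u_j} \bigg) \,=\, O\bigg( \frac{d^2L}{\ell^2} \bigg),$$
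and the mass $r_x$ of the sets containing a vertex $x$ is
$$O(d) \sum_j \bigg( \frac{1}{\ell} + \sqrt{\frac{d}{\ell u_j}} \bigg) \,=\, O\bigg( \frac{dL}{\ell} \bigg).$$
If $K \ge 1024$ is large enough, then these are at most $m/2$ and $pm$, respectively.

It remains to make the marginals equal. Take the set given by Lemma~\ref{lem:first} with $\kappa = 0$ and $s = \ell/512$, and retain each of its vertices $x$ with probability $1 - r_x/(pm)$. Add the law of the resulting set to $\nu$, with weight $pmd/s = 512m/K \le m/2$. Every vertex now lies in sets of total mass exactly $pm$. Finally, add mass at the empty set until the total is $m$, and let $J$ have law $\nu/m$. Then $\Pr(x \in J) = p$ and $\frac{m}{2} \Pr(x,y \in J) \ge \sum_j m_j \Pr(x,y \in I_j)$, as required.
\end{proof}

\section{Helping the helpers}\label{sec:helpers}

In this section we shall prove Proposition~\ref{prop:upper}. Fix a triangle-free graph $G$ with $n$ vertices and $\Delta(G) \le d$, where $L^{10} \le d \le \sqrt{n}/L^4$. We use three classes of helpers, $W$, $U$ and $Z$. The class $W$ carries the independent sets of Section~\ref{sec:cover}. The class $U$ joins $W$ to the ordinary vertices by paths of length two, and $Z$ takes care of the pairs inside $W \cup U$.

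\subsection{The construction}

Let $p$ and $m$ be as in~\eqref{eq:pm}, and set
$$r = pm, \qquad q = \frac{1}{dL}, \qquad \lambda = \log \frac{1}{q}, \qquad \rho = \frac{\lambda}{r} \qquad \text{and} \qquad D = dL^5.$$
Note that $r = \Theta(dL/\ell)$, so our aim is to show that $h(G) = O(nr)$. We have
$$d \le r \le dL, \qquad q \le \rho \le p \le \frac{L}{d}, \qquad \ell \le \lambda \le \frac{L}{2} \qquad \text{and} \qquad d \le \rho m \le 2Kd.$$
Choose disjoint sets of vertices $W$, $U$ and $Z$ with
$$|W| = m, \qquad |U| = \lceil 4r/q \rceil \qquad \text{and} \qquad |Z| = \lceil 12L/q^2 \rceil.$$
Each size lies between $d^2/L$ and $13d^2L^3$. Since $d^2 \le n/L^8$, Chernoff's inequality shows that a random choice satisfies, with high probability,
\begin{equation}\label{eq:spread}
|N(v) \cap S| \le \frac{|S|}{DL} \qquad \text{and} \qquad \big| \{ z \in S : \mathrm{dist}_G(v,z) \le 2 \} \big| \le \frac{|S|}{L}
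\end{equation}
for every vertex $v$ and every $S \in \{W,U,Z\}$. Fix such a choice. Let $Y = W \cup U \cup Z$, let $X = V(G) \setminus Y$, and let $V_0 = X \cup Z$. By~\eqref{eq:spread}, every vertex $v$ satisfies
\begin{equation}\label{eq:rare}
p \cdot |N(v) \cap Y| \,\le\, \frac{39}{L^2}.
\end{equation}

We define a random graph $T$ in two steps, making all choices independently.
\begin{itemize}
\item[1.] Join each $w \in W$ to a copy $J_w$ of the random set given by Proposition~\ref{prop:cover} for $G[X]$. Also join $w$ to each vertex of $Z$ with probability $p$, and to each vertex of $U$ with probability $\rho$. For $v \notin W$, write $A(v)$ for the set of neighbours of $v$ in $W$.
\item[2.] Join $v \in V_0$ to $u \in U$ if and only if $A(v) \cap A(u) = \emptyset$.
\end{itemize}
The graph $T$ is tripartite, with parts $W$, $U$ and $V_0$, and it is triangle-free by Step~2.

Order the vertices so that the classes appear in the order $W$, $U$, $Z$, $X$. Let $H$ consist of the edges $ab$ of $T$ such that
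\begin{itemize}
\item $a$ and $b$ have no common neighbour in $G$;
\item no $G$-neighbour of $a$ that precedes $a$ lies in $N_T(b)$, and likewise with $a$ and $b$ exchanged.
\end{itemize}
Then $G \cup H$ is triangle-free. Indeed, the first rule excludes triangles with exactly one edge outside $G$, the second excludes those with exactly two, and $T$ has no triangle.

\subsection{Typical behaviour}

Since $\rho r = p \cdot \rho m = \lambda \le L/2$ and $p\lambda = o(1)$, we have
\begin{equation}\label{eq:q}
(1-\rho)^k \ge \frac{q}{2} \;\text{ if }\; k \le \Big( 1 + \frac{1}{L} \Big) r, \qquad (1-\rho)^k \le 5q \;\text{ if }\; k \ge \Big( 1 - \frac{3}{L} \Big) r - 2,
\end{equation}
and the same holds with $(\rho,r)$ replaced by $(p,\rho m)$.

\begin{lemma}\label{lem:typical}
With probability at least $1 - n^{-3}$, the following all hold.
\begin{itemize}
\item[$(a)$] $\big| |A(v)| - r \big| \le r/L$ for every $v \in V_0$, and $|A(v) \cap A(v')| \le r/L$ for all distinct $v,v' \in V_0$ that are not both in $X$.
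\item[$(b)$] $\big| |A(u)| - \rho m \big| \le \rho m/L$ and $|A(u) \cap A(u')| \le \rho m/L$ for all distinct $u,u' \in U$.
\item[$(c)$] Every vertex has at most $D$ $T$-neighbours in $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
The sizes in $(a)$ and $(b)$ are binomial, with means $r$, $pr$, $\rho m$ and $\rho^2 m$. As $r, \rho m \ge L^{10}$, both parts follow from Chernoff's inequality. For $(c)$, the degrees of a vertex of $W$ into $U$ and $Z$ are binomial with mean $O(dL^4)$. Given a set $A(v)$ as in $(a)$, the degree of $v \in V_0$ into $U$ is binomial with mean at most $5q|U| = O(dL^4)$, by~\eqref{eq:q}. The degree of $u \in U$ into $Z$ is handled in the same way, and the degrees into $W$ are bounded by $(a)$ and $(b)$.
\end{proof}

Say that a pair $ab$ \emph{fails} if property $(c)$ holds, but $a$ and $b$ have no common neighbour in $H$. Say that a vertex $z$ is \emph{good} for $ab$ if $a,b \in N_T(z)$, and neither $a$ nor $b$ has an earlier $G$-neighbour in $N_T(z)$.

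\begin{lemma}\label{lem:expose}
Let $S \in \{W,U,Z\}$ and $a,b \notin S$. Suppose that, after some conditioning, the $T$-neighbours of $a$ and $b$ in the classes preceding $S$ are determined, the sets $N_T(z)$ for $z \in S$ are independent, and each $z \in S$ is good for $ab$ with probability at least $\theta$. Then $ab$ fails with conditional probability at most $\exp\big( -(1 - 4/L) \theta |S| \big)$.
\end{lemma}

\begin{proof}
Reveal the sets $N_T(z)$, for $z \in S$, in order. Call $z$ \emph{blocked} if it is within distance two of $a$ or $b$ in $G$, or has an earlier $G$-neighbour in $N_T(a) \cup N_T(b)$. We know whether $z$ is blocked before revealing $N_T(z)$. If $z$ is good and not blocked, then $az, bz \in E(H)$. Any vertex preceding $z$ lies in $Y$, so if $(c)$ holds then, by~\eqref{eq:spread}, at most
$$\frac{2|S|}{L} + 2D \cdot \frac{|S|}{DL} \,=\, \frac{4|S|}{L}$$
vertices are blocked. Thus, if $ab$ fails, there are at least $(1 - 4/L)|S|$ unblocked vertices and none of them is good. Each is good with probability at least $\theta$, given the past.
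\end{proof}

\subsection{The proof of Proposition~\ref{prop:upper}}

By Observation~\ref{obs:count} and Lemma~\ref{lem:typical}, it suffices to show that the expected number of non-edges $ab$ of $G$ that fail is $O(nr)$. The expected number of edges of $T$ meeting $W$ is at most $nr + \rho m|U| = O(nr)$, so we may discard these pairs. There are three cases.

\medskip
\noindent\textbf{Case 1:} $a \in V_0$ and $b \in V_0 \cup U$.
\medskip

We use $S = W$, with no conditioning. Suppose that $a,b \in N_T(w)$, and let $c$ be an earlier $G$-neighbour of one of them; note that $c \notin \{a,b\}$. If $c \in X$, then the later vertex lies in $J_w$, so $c \notin J_w$. If $c \in Y$, then $c \in N_T(w)$ with conditional probability at most $p$. By~\eqref{eq:rare} we may therefore take $\theta = (1 - 1/L)\Pr\big( a,b \in N_T(w) \big)$, and so $ab$ fails with probability at most
$$\exp\Big( - (1 - 5/L) \, m \cdot \Pr\big( a,b \in N_T(w) \big) \Big).$$
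The sum of this over the non-edges inside $X$ is at most $nd$, by Proposition~\ref{prop:cover}. For the other pairs inside $V_0$ it is at most $e^{-mp^2/2} \le n^{-5}$. If $b \in U$ then it is at most $e^{-(1-5/L)\lambda} = O(q)$, and such pairs contribute $O(nq|U|) = O(nr)$.

\medskip
\noindent\textbf{Case 2:} $a \in V_0$ and $b \in W$.
\medskip

Condition on the sets $A(v)$ for $v \in V_0$. We may assume that they satisfy $(a)$, and that $b \notin A(a)$. We use $S = U$, noting that $N_T(u)$ is now determined by $A(u)$. By~\eqref{eq:q},
$$\Pr\big( a,b \in N_T(u) \big) \,=\, \rho (1-\rho)^{|A(a)|} \,\ge\, \frac{\rho q}{2}.$$
Condition on this event. Each $G$-neighbour of $a$ or $b$ in $W$ lies in $N_T(u)$ with probability at most $\rho \le p$, and those in $U$ never do. The remaining candidates are the $G$-neighbours $v \in V_0$ of $a$. For these we have $|A(v) \cap A(a)| \le r/L$: this follows from $(a)$ unless $a,v \in X$, in which case the intersection is empty. Hence $v \in N_T(u)$ with probability at most $(1-\rho)^{|A(v) \setminus A(a)|} \le 5q$.

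By~\eqref{eq:rare}, and since $dq = 1/L$, we may take $\theta = \rho q/3$. Thus $ab$ fails with probability at most $e^{-\rho q|U|/4} \le e^{-\lambda} = q$, and these pairs contribute at most $nmq \le nr$.

\medskip
\noindent\textbf{Case 3:} $a,b \in W \cup U$.
\medskip

Condition on the sets $A(u)$ for $u \in U$. We may assume that they satisfy $(b)$, and that $ab \notin E(T)$. We use $S = Z$. The event $a,b \in N_T(z)$ requires $A(z)$ to contain those of $a$ and $b$ that lie in $W$, and to avoid $A(u)$ for those $u \in \{a,b\}$ that lie in $U$. These requirements are compatible, since $ab \notin E(T)$, and so by~\eqref{eq:q} the event has probability at least $(q/2)^2$.

Condition on this event. An earlier $G$-neighbour of $a$ or $b$ lies in $W \cup U$. If it lies in $W$, then it is in $N_T(z)$ with probability at most $p$. If it is a vertex $u \in U$, then by $(b)$ the conditioning leaves at least $(1 - 3/L)\rho m - 2$ elements of $A(u)$ undecided, so $u \in N_T(z)$ with probability at most $5q$. As before, we may take $\theta = q^2/5$, and so $ab$ fails with probability at most $e^{-q^2|Z|/6} \le n^{-2}$.

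\medskip

Adding the three contributions completes the proof of Proposition~\ref{prop:upper}. \qed

\section{Up to the threshold: a product of martingales}\label{sec:mart}

In this section we shall prove Proposition~\ref{prop:threshold}. The edges that we add will form an independent set in an auxiliary triangle-free graph, which we choose using a process of Martinsson~\cite{Mart}. He bounded the probability that a given vertex is selected. We need to know that, among many well-separated pairs of vertices, it is very likely that some pair is selected.

\subsection{The process}

The following lemma is the key step.

\begin{lemma}\label{lem:process}
Let $\Gamma$ be a triangle-free graph of maximum degree at most $D$, where $D \ge 2$. There is a random independent set $H$ of $\Gamma$ with the following property. Let $\{e_1,f_1\}, \ldots, \{e_k,f_k\}$ be pairs of vertices such that $\mathrm{dist}(e_i,f_i) \ge 4$ for each $i$, and any two of the pairs are at distance at least $5$. Then
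$$\Pr\big( H \text{ contains none of these pairs} \big) \,\le\, \exp\bigg( - \frac{k (\log D)^2}{512D^2} \bigg).$$
\end{lemma}

\begin{proof}
Order the vertices, and write $N^-(e)$ for the set of earlier neighbours of $e$. Give every vertex $e$ the initial weight $\omega(e) = \alpha := (\log D)/(8D)$, and let the vertices take turns in order. At its turn, $e$ joins $H$ with probability $1 - \exp(-\omega(e))$. If it does, then its later neighbours are given weight zero. If not, then their weights are multiplied by $\exp(\omega(e))$. The set $H$ is independent, and each $\omega(e)$ is a martingale which changes only at the turns of $N^-(e)$.

Set $M(e) = \omega(e)$ before the turn of $e$. Afterwards, set
$$M(e) = \frac{\omega(e)}{1 - \exp(-\omega(e))} \quad \text{if } e \in H, \qquad \text{and} \qquad M(e) = 0 \quad \text{otherwise.}$$
Then $M(e)$ is a martingale which changes only at the turns of $\{e\} \cup N^-(e)$, and $0 \le M(e) \le 1 + \omega(e)$. Now let $B = (\log D)/2$, and define
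$$X_i = \sum_{b \in N^-(e_i) \cup N^-(f_i)} \omega(b) \qquad \text{and} \qquad \Phi_i = \frac{M(e_i)M(f_i)}{4} \bigg( 1 - \frac{X_i}{B} \bigg).$$

We claim that $\Phi_i$ is a martingale. If $b \in N^-(e_i)$, then the sets
$$\{e_i\} \cup N^-(e_i), \qquad \{f_i\} \cup N^-(f_i) \qquad \text{and} \qquad N^-(b)$$
are pairwise disjoint, because $\Gamma$ is triangle-free, $b$ precedes $e_i$, and $\mathrm{dist}(e_i,f_i) \ge 4$. So each turn changes at most one factor of $M(e_i)M(f_i)\omega(b)$, and this product is a martingale. The same holds for $b \in N^-(f_i)$, and for $M(e_i)M(f_i)$, which proves the claim.

Next, $\Phi_i \le 1$ at all times. This is clear if $X_i \ge B$. Otherwise, since the weight of a vertex does not change after its turn, $\omega(e_i)$ and $\omega(f_i)$ are at most $\alpha \exp(X_i) \le \alpha \sqrt{D} \le 1$, and so $M(e_i)M(f_i) \le 4$. Moreover, initially $X_i \le 2D\alpha = B/2$, and hence $\Phi_i \ge \alpha^2/8$.

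Finally, $\Phi_i$ changes only at the turns of vertices within distance two of $\{e_i,f_i\}$, and these sets are disjoint for different $i$. Therefore $\prod_i (1 - \Phi_i)$ is a non-negative martingale, with initial value at most $\exp(-k\alpha^2/8)$. If $H$ contains none of the pairs, then its final value is $1$. The lemma follows by Markov's inequality.
\end{proof}

\subsection{A random blow-up}

Let $G$ be a triangle-free graph with $n$ vertices and $\Delta(G) \le d \le (1/\sqrt{2} - \eps)\sqrt{n}$, and set
$$R = \exp\big( 200\sqrt{L/\eps} \big) \qquad \text{and} \qquad M = \lceil n/R^2 \rceil.$$
F\"uredi and Seress~\cite{FS} proved that for every large $M$ there is a triangle-free graph $F$ on $[M]$ with diameter two and maximum degree at most $2\sqrt{M}$. Choose a uniformly random map $\varphi \colon V(G) \to [M]$, and let $T$ be the triangle-free graph of pairs $xw$ with $\varphi(x)\varphi(w) \in E(F)$. (Blow-ups have also been used to avoid triangles in recent lower bounds on $R(3,k)$, see~\cite{CJMS,HHKP}.)

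Call a pair \emph{open} if its ends are at distance at least three in $G$. Let $\Gamma$ be the graph whose vertices are the open edges of $T$, in which $xw$ and $x'w$ are adjacent if $xx' \in E(G)$. This is a subgraph of what Fiz Pontiveros, Griffiths and Morris~\cite{FGM} call the $Y$-graph of $G$, which they note is triangle-free. Indeed, three pairwise intersecting edges of $T$ must share a vertex, and if they formed a triangle in $\Gamma$ then their other ends would form a triangle in $G$. Observe also that if $H$ is an independent set of $\Gamma$, then $G \cup H$ is triangle-free.

Say that $xy$ is \emph{eligible} if $\varphi(x)$ and $\varphi(y)$ are distinct and non-adjacent in $F$. In this case, let $\beta$ be their least common neighbour in $F$, and let $C(x,y)$ be the set of $w \in \varphi^{-1}(\beta)$ such that $xw$ and $yw$ are both open.

\begin{lemma}\label{lem:blowup}
There is a choice of $\varphi$ such that $\Delta(\Gamma) \le 4R$, and all but $O(n^{3/2}R^7)$ pairs $xy$ are eligible and satisfy the following conditions:
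\begin{itemize}
\item[$(a)$] $|C(x,y)| \ge \eps R^2/2$;
\item[$(b)$] $\mathrm{dist}_\Gamma(xw,yw) \ge 4$ for every $w \in C(x,y)$;
\item[$(c)$] $\mathrm{dist}_\Gamma\big( \{xw,yw\}, \{xw',yw'\} \big) \ge 5$ for all distinct $w,w' \in C(x,y)$.
\end{itemize}
\end{lemma}

\begin{proof}
For any $x$ and $y$, at least $n - 2(d^2+1) \ge \eps n$ vertices form open pairs with both. Note also that $2d/\sqrt{M} \le \sqrt{2}R$ and that $R/L \to \infty$. By Chernoff's inequality, with high probability the following hold for all $x,y \in V(G)$ and $\beta \in [M]$:
\begin{itemize}
\item $|\varphi^{-1}(\beta)| \le 2R^2$;
\item at most $2R$ vertices of $N(x)$ are mapped into $N_F(\beta)$;
\item at least $\eps R^2/2$ vertices of $\varphi^{-1}(\beta)$ form open pairs with both $x$ and $y$.
\end{itemize}
Suppose that they do. Then $\Delta(\Gamma) \le 4R$, only $O(n^{3/2}R)$ pairs are ineligible, and $(a)$ holds for every eligible pair. Moreover, $\Gamma$ has $O(n^{3/2}R)$ vertices, each of which is within distance three of $O(R^3)$ others, so $(b)$ fails for $O(n^{3/2}R^4)$ pairs.

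By Markov's inequality, it now suffices to show that a given pair $xy$ is eligible and violates $(c)$ with probability $O(R^7/\sqrt{n})$. Condition on values $\varphi(x)$ and $\varphi(y)$ that make it eligible, fix $w \notin \{x,y\}$, and condition on the event $\varphi(w) = \beta$, which has probability $1/M$. We count the walks of length at most four in $\Gamma$ that start at $xw$ or $yw$, and whose last pair contains a vertex $w' \ne w$ with $\varphi(w') = \beta$.

Each step replaces one element of the current pair by one of its $G$-neighbours. Call the incoming vertex \emph{fresh} if it is not $x$, $y$ or $w$, and has not appeared earlier in the walk. There are $O(1)$ choices for a step whose incoming vertex is not fresh, and at most $2d$ for any other step. The label of a fresh vertex is independent of the labels seen so far, and it must be adjacent in $F$ to the label of the retained element, which has probability at most $2/\sqrt{M}$. The vertex $w'$ is fresh when it first appears, and its label must equal $\beta$, which has probability $1/M$. The expected number of walks is therefore
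$$O\big( R^3 \cdot d/M \big) \,=\, O\big( R^5/\sqrt{n} \big).$$
Summing over $w$ introduces a factor of $n/M \le R^2$, and gives the required bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
Fix $\varphi$ as in Lemma~\ref{lem:blowup}, and choose $H$ by Lemma~\ref{lem:process}, with $D = 4R$. If $xy$ is eligible and satisfies $(a)$--$(c)$, then we may apply Lemma~\ref{lem:process} to the pairs $\{xw,yw\}$ with $w \in C(x,y)$. The probability that $x$ and $y$ have no common neighbour in $H$ is thus at most
$$\exp\bigg( - \frac{\eps R^2}{2} \cdot \frac{(\log R)^2}{512 \cdot 16R^2} \bigg) \,\le\, n^{-2}.$$
By Observation~\ref{obs:count}, it follows that $h(G) = O(n^{3/2}R^7)$.
\end{proof}

\section{Graphs that are expensive to complete}\label{sec:lower}

\subsection{Random bipartite graphs}

We first prove Proposition~\ref{prop:lower}. Counting arguments of a similar kind were applied to intersection representations of graphs by Eaton and R\"odl~\cite{ER}. Set
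$$\Lambda = \log \frac{n}{d^2L}, \qquad a = \frac{d\Lambda}{300\log(dL)} \qquad \text{and} \qquad k = \lceil 10a \rceil.$$
Since $1 \le d \le \sqrt{n}/L$, both $\Lambda$ and $a$ tend to infinity, and $k \le 11a \le dL$.

Let $G$ be the union of $d$ independent uniformly random perfect matchings between two fixed disjoint sets of size $\lfloor n/2 \rfloor$. It is triangle-free, and $\Delta(G) \le d$. By a \emph{matching edge} we mean an edge together with the index of a matching that contains it, so there are exactly $d\lfloor n/2 \rfloor$ of them.

A \emph{labelling} assigns to each vertex either the symbol $*$, or a subset of $[2k^2]$ of size at most $k$. The \emph{graph} of a labelling consists of the pairs of vertices whose labels are disjoint sets.

\begin{lemma}\label{lem:label}
If $h(G) \le an/2$, then there is a labelling whose graph has at most $n^2e^{-\Lambda}$ edges, and contains at least $dn/6$ matching edges.
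\end{lemma}

\begin{proof}
Let $G \cup H$ be maximal triangle-free, with $e(H) \le an/2$. A pair with no common neighbour in $H$ is an edge of $G \cup H$, or is joined by a path of length two that uses an edge of $G$. The number of such pairs is at most
$$e(G) + e(H) + nd^2/2 + 2d \cdot e(H) \,\le\, nd^2L \,=\, n^2e^{-\Lambda}.$$
Give the label $*$ to the vertices whose degree in $H$ exceeds $10a$. There are at most $n/10$ of them, so at least $dn/3$ matching edges avoid them. Choose a uniformly random map $\psi \colon V(G) \to [2k^2]$, and give every other vertex $x$ the label $\psi(N_H(x))$.

Two vertices with disjoint labels have no common neighbour in $H$, so the graph of the labelling always has at most $n^2e^{-\Lambda}$ edges. On the other hand, if $xy \in E(G)$ then $N_H(x)$ and $N_H(y)$ are disjoint. If neither vertex is labelled $*$, then their labels meet with probability at most $k^2/(2k^2) = 1/2$. So some choice of $\psi$ retains at least $dn/6$ matching edges.
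\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The number of labellings is at most
$$(2k^2+2)^{kn} \,\le\, \exp\big( 3kn\log k \big) \,\le\, \exp\big( 0.11 \cdot dn\Lambda \big).$$
A random perfect matching of $K_{N,N}$ contains $j$ given edges with probability at most $(N-j)!/N! \le (e/N)^j$. Hence a fixed graph with at most $n^2e^{-\Lambda}$ edges contains at least $t = \lceil dn/6 \rceil$ matching edges with probability at most
$$\bigg( \frac{e \cdot dn^2e^{-\Lambda}}{t} \cdot \frac{e}{\lfloor n/2 \rfloor} \bigg)^t \,\le\, \big( 18e^{2-\Lambda} \big)^t \,\le\, \exp\big( -dn\Lambda/7 \big).$$
Since $0.11 < 1/7$, the union bound and Lemma~\ref{lem:label} show that $h(G) > an/2$ with high probability.
\end{proof}

\subsection{The proofs of the main theorems}

It remains to combine our bounds.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The upper bound is Proposition~\ref{prop:upper}. The lower bound follows from Proposition~\ref{prop:lower}, since in this range $\log(n/(d^2L)) \ge \eps L$ and $\log(dL) \le 2\ell$.
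\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Recall that $h(n,d)$ is non-decreasing in $d$. For the lower bound, apply Proposition~\ref{prop:lower} with degree $\min\{d, \lfloor \sqrt{n}/L \rfloor\}$. For the upper bound, apply Proposition~\ref{prop:upper} with degree $\max\{d, \lceil L^{10} \rceil\}$ if $d \le \sqrt{n}/L^4$, and Proposition~\ref{prop:threshold} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
The case $c < 1/\sqrt{2}$ is contained in Corollary~\ref{cor:all}. For $c > 1/\sqrt{2}$, the upper bound is Mantel's theorem, and we only need to adapt the projective plane example to an arbitrary number of vertices.

Let $q$ be the largest prime with $2(q^2+q+1) \le n$. By the prime number theorem, $q = (1+o(1))\sqrt{n/2}$, and so $t = n - 2(q^2+q+1) = o(n)$. Choose $t$ points of a projective plane of order $q$ so that each line contains $o(q)$ of them; a random choice works, by Chernoff's inequality. Let $G$ be the incidence graph of the plane, with each chosen point duplicated. Then $G$ is bipartite, has $n$ vertices, and has maximum degree $(1+o(1))q \le d$.

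Any two vertices on the same side of $G$ have a common neighbour, so the only maximal triangle-free graph containing $G$ is complete bipartite. Each side has $(1/2+o(1))n$ vertices and $e(G) = O(n^{3/2})$, and hence $h(G) = (1/4+o(1))n^2$.
\end{proof}

\end{document}
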